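\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short analysis of the doubly biased Connectivity game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the theorems of Hefetz, Mikala\v{c}ki and Stojakovi\'c on the $(a:b)$ Maker-Breaker Connectivity game on the complete graph. For each player, one counting argument covers all ranges of $a$.
\end{abstract}

\section{Introduction}

The \emph{$(a:b)$ Connectivity game} $\mathcal T_n$ is played in rounds on the edges of the complete graph $K_n$. A round consists of a move of Breaker, who claims $b$ free edges, followed by a move of Maker, who claims $a$ free edges. A player who finds too few free edges takes all that remain. Maker wins if his edges eventually contain a spanning tree, and Breaker wins otherwise. A larger bias never harms a player, so the outcome is described by the \emph{threshold bias} $b_0(a)$, the largest $b$ for which Maker has a winning strategy.

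Chv\'atal and Erd\H{o}s~\cite{CE} showed that $b_0(1)\le(1+o(1))n/\ln n$, and Gebauer and Szab\'o~\cite{GS} found a matching lower bound. Hefetz, Mikala\v{c}ki and Stojakovi\'c~\cite{HMS} extended both arguments to general $a$. We collect their results in one statement.

\begin{theorem}[\cite{HMS}]\label{th:main}
Fix $\varepsilon>0$ and let $n$ be sufficiently large. Breaker wins the $(a:b)$ game $\mathcal T_n$ in each of the following cases:
\begin{itemize}
\item[$(i)$] $a\le\ln n$ and $b\ge(1+\varepsilon)\dfrac{an}{\ln(an)}$;
\item[$(ii)$] $\ln n\le a<\dfrac n{2e}$ and $b\ge\dfrac{2a(n-2+\ell)+\ell-1+2a/n}{2a+\ell-1+2a/n}$, where $\ell=\ln\left\lceil\dfrac n{2a}\right\rceil$;
\item[$(iii)$] $a<n/2$ and $b\ge n-2$.
\end{itemize}
Maker wins it in each of the following cases:
\begin{itemize}
\item[$(iv)$] $a\le\sqrt{n/\ln n}$ and $b<\dfrac{a\left(n-\frac n{a\ln n}+\frac{a-1}2\ln\frac n{a^2\ln n}\right)}{a+\ln n+\ln\ln n+4}$;
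\item[$(v)$] $a\le(n-1)/2$ and $b<\dfrac{an}{a+2\ln(n/a)+4}$.
\end{itemize}
\end{theorem}

Parts $(i)$--$(iii)$ are Theorems 1--3 of~\cite{HMS}, and parts $(iv)$ and $(v)$ form its Theorem 4, with the ranges of $a$ in $(ii)$, $(iv)$ and $(v)$ widened.\footnote{Numbers refer to the arXiv version. Its Corollary 5 converts these theorems into estimates of $b_0(a)$, a calculation we do not repeat. Two of the estimates printed there follow from the theorems only with an extra factor $1+o(1)$, and we claim no more: the upper bound in its part (i), and the term $n\ln n/a$ in its part (iv).} We derive all five parts from two criteria, neither of which is asymptotic.

\begin{theorem}\label{th:breaker}
Let $n\ge2$. Breaker wins the $(a:b)$ game $\mathcal T_n$ if
\[
S:=\sum_{0\le j<n/(2a)}\left\lfloor\frac b{aj+1}\right\rfloor\ge n-1 .
\]
\end{theorem}

\begin{theorem}\label{th:maker}
Let $a\le n-4$. Maker wins the $(a:b)$ game $\mathcal T_n$ if some real number $k\in[a,n]$ satisfies
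\begin{equation}\label{eq:maker}
\frac ba\left(a+\ln\frac{n^2}{ak}+4\right)+\frac{k-a}2\le n .
\end{equation}
\end{theorem}

For $a=\Theta(\ln n)$, the bounds of~\cite{HMS} differ by a constant factor. Fouadi, El Ouali and Srivastav~\cite{FES} closed this gap by refining the same methods. The two criteria give their estimate as well.

\begin{corollary}[\cite{FES}]\label{cor}
For every $a=a(n)\ge1$ we have $b_0(a)=(1+o(1))\dfrac{an}{a+\ln n}$.
\end{corollary}

In~\cite{CE,FES,HMS}, Breaker's main strategy has two phases: he builds a large clique that Maker has not touched, and then plays an auxiliary Box Game on the stars at its vertices. We keep the idea of Chv\'atal and Erd\H{o}s of raising degrees evenly on a shrinking set of untouched vertices. However, we measure this set by the number of free edges needed to cover it. This makes both the clique and the Box Game unnecessary. A single edge cover already serves as Breaker's opening move in the proof of $(iii)$ in~\cite{HMS}.

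Maker's strategy is that of Gebauer and Szab\'o, without their distinction between dangerous and other components. Two further ideas are theirs: averaging over the vertices Maker treated last, and using the fact that a small set spans few edges. Similar harmonic averaging is familiar from cup games~\cite{DS}. What changes is the count. The proofs in~\cite{FES,GS,HMS} follow an average from round to round, so they must record when each edge inside a changing set was claimed. This takes an auxiliary function, a summation by parts and a case analysis. We attach one fixed number to each vertex and count over a whole final segment of the play at once, so that no such record is needed.

We write $M$ and $B$ for the current graphs of Maker and Breaker, both on the vertex set $V=V(K_n)$, and $d_B(v)$ for the degree of $v$ in $B$. Section~\ref{sec:breaker} treats Breaker's side and Section~\ref{sec:maker} treats Maker's. Section~\ref{sec:end} discusses the gap that remains between them.

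\section{Breaker's strategy}\label{sec:breaker}

\begin{proof}[\bf Proof of Theorem~\ref{th:breaker}]
Breaker keeps a shrinking set $U$ of vertices that are isolated in $M$, starting with $U=V$. After each move of Maker, he deletes from $U$ the vertices that Maker touched. If a vertex of $U$ ever has no free edge, then Breaker has won. Suppose that this never happens.

A \emph{cover} of $U$ is a set of free edges that touches every vertex of $U$. Let $\rho(U)$ be the least size of a cover. It changes as follows.
\begin{itemize}
\item[(a)] It does not decrease when Breaker claims an edge.
\item[(b)] It drops by at most $1$ when a vertex is deleted from $U$, since one free edge covers that vertex.
\item[(c)] It drops by at most $a$ through a move of Maker and the resulting deletions. Indeed, Maker's new edges together with a cover of the new set $U$ formed a cover of the old set before his move.
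\end{itemize}

\textbf{The strategy.} Let $t=\lceil n/(2a)\rceil$, and label the first $t$ rounds $j=t-1,t-2,\dots,0$. In round $j$, Breaker does the following $\lfloor b/(aj+1)\rfloor$ times: he deletes vertices from $U$ until $\rho(U)=aj+1$, and then claims a cover of that size. He plays the rest of his move arbitrarily.

By (a) and (b), if $\rho(U)>aj$ at the start of round $j$, then he can do this, and $\rho(U)>aj$ still holds after his move. By (c), the next round then starts with $\rho(U)>a(j-1)$. Initially $\rho(V)\ge n/2>a(t-1)$, so he can follow the strategy in all $t$ rounds.

After his move in round $0$ we have $\rho(U)>0$, so $U$ contains a vertex $v$. Breaker has claimed $S$ disjoint covers, and each of them touches $v$. Hence $d_B(v)\ge S\ge n-1$ and $v$ has no free edge, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:main}$(i)$--$(iii)$]
We check that $S\ge n-1$, using that for every integer $t\ge1$,
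\begin{equation}\label{eq:sum}
\sum_{j=1}^{t-1}\frac1{aj+1}\ge\int_1^t\frac{dx}{ax+1}=\frac1a\ln\frac{at+1}{a+1}\ge\frac1a\left(\ln t-\frac1a\right).
\end{equation}

$(i)$ We assume only that $a\le\ln^2n$ and $b\ge(1+\varepsilon)an/(a+\ln n)$. This is weaker than the hypothesis, since $\ln a\le a$. Keep the terms of $S$ with $j<t:=\lceil n/\ln^3n\rceil$. Each floor loses less than $1$, so~\eqref{eq:sum} gives
\[
S\ge b+\frac ba(\ln t-1)-t=(1-o(1))\frac ba(a+\ln n)-o(n)\ge n .
\]

$(ii)$ We have $\ell>1$ and $2a/n<1/e<1-1/a$. So the numerator in the hypothesis is at least $2a(n-1)$, and the denominator is at most $2a+\ell-1/a$. Thus
\[
b+\frac b{2a}\left(\ell-\frac1a\right)\ge n-1 .
\]
As $\ell\le a$, this gives $b\ge\frac23(n-1)\ge n/2$, so every term of $S$ is at least $1$. Now $\lfloor x\rfloor\ge x/2$ for $x\ge1$. By~\eqref{eq:sum} with $t=\lceil n/(2a)\rceil$, the sum $S$ is therefore at least the left side of the last display.

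$(iii)$ The terms $j=0$ and $j=1$ give $S\ge b+\lfloor b/(a+1)\rfloor\ge(n-2)+1$.
\end{proof}

\section{Maker's strategy}\label{sec:maker}

Throughout this section $\beta=b/a$.

\medskip
\textbf{The strategy.} At first every vertex is \emph{active}. A move of Maker is made up of $a$ \emph{steps}. In each step he picks an active vertex $v$ with $d_B(v)$ largest, claims any free edge leaving the component of $v$ in $M$, and deactivates $v$.

\medskip
A step merges two components and deactivates one of their two active vertices, so every component always has exactly one active vertex. If Maker completes $n-1$ steps, then he has a spanning tree. To see that he is never stuck before that, we bound the degrees of active vertices.

\begin{lemma}\label{lem}
Let $a\le k\le n$, and suppose that Maker has followed the strategy for $s\ge0$ full rounds. At the end of these rounds, every active vertex $v$ satisfies
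\[
d_B(v)\le\beta\left(\ln\frac{n^2}{ak}+2\right)+\frac{k-a}2 .
\]
\end{lemma}

\begin{proof}
Put $v_1=v$, and list the deactivated vertices as $v_2,\dots,v_N$, the most recent first. Here $N=as+1\le n$. Let $d_1$ be the present degree of $v_1$ in $B$. For $m\ge2$, let $d_m$ be the degree that $v_m$ had in $B$ when it was deactivated. Set $\mu_m=(d_1+\dots+d_m)/m$. We want to bound $\mu_1$, and we know that $\mu_N\le2bs/N\le2\beta$, since Breaker has at most $bs$ edges.

Fix $1\le m<N$. When $v_{m+1}$ was deactivated, the vertices $v_1,\dots,v_m$ were active, so each had degree at most $d_{m+1}$. Since then Maker has made $m-1$ steps, and every move of Breaker was followed by $a$ of them. So in this period Breaker has claimed at most $\beta m$ edges, and none if $m\le a$. Each of these edges adds at most $1$ to the degree sum of $v_1,\dots,v_m$, unless it joins two of them, in which case it adds $2$. At most $m^2/2$ edges are of the second kind. Therefore
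\[
d_1+\dots+d_m\le m\,d_{m+1}+\beta m+\min\{\beta m,\;m^2/2\}.
\]
Dividing by $m(m+1)$, we obtain
\[
\mu_m-\mu_{m+1}=\frac{\mu_m-d_{m+1}}{m+1}\le f(m+1),\qquad\text{where }\ f(x)=\frac\beta x+\min\left\{\frac\beta x,\frac12\right\}.
\]
For $m\le a$ the same count gives $\mu_m-\mu_{m+1}\le0$. The function $f$ is positive and decreasing, so summing over $m$ yields
\[
\mu_1\le\mu_N+\int_a^nf(x)\,dx\le2\beta+\beta\ln\frac na+\frac{k-a}2+\beta\ln\frac nk .
\]
In the last step we bounded the minimum by $1/2$ on $[a,k]$ and by $\beta/x$ on $[k,n]$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:maker}]
Suppose that Maker is stuck in round $s+1$, with $M$ still disconnected. Then Breaker owns every edge between some component of $M$ and the rest of $V$. Let $c\le n/2$ be the size of the smaller side of this cut.

By~\eqref{eq:maker} we have $\beta\le n/(a+4)$. Hence $2\beta<n/2$ and $n-4\beta\ge an/(a+4)\ge a$. Since $as<n$, counting Breaker's edges gives
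\[
c(n-c)\le b(s+1)<\beta(n+a)\le2\beta(n-2\beta).
\]
As $x(n-x)$ increases on $[0,n/2]$, it follows that $c<2\beta$.

The smaller side is a union of components, so it contains an active vertex $v$, and $d_B(v)\ge n-c>n-2\beta$. At the end of round $s$, before Breaker's latest move, $v$ was therefore active with $d_B(v)>n-2\beta-b=n-\beta(a+2)$. By~\eqref{eq:maker}, this contradicts Lemma~\ref{lem}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:main}$(iv)$ and $(v)$]
Part $(v)$ follows from Theorem~\ref{th:maker} with $k=a$. For $(iv)$, take $k=n/(a\ln n)\in[a,n]$, so that $\ln\frac{n^2}{ak}=\ln n+\ln\ln n$. The hypothesis and the inequality $\ln x\le x-1$ give
\[
\beta\left(a+\ln\frac{n^2}{ak}+4\right)<n-k+\frac{a-1}2\ln\frac ka\le n-k+\frac{k-a}2\le n-\frac{k-a}2,
\]
which is~\eqref{eq:maker}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor}]
For $a\le\ln^2n$, the upper bound was shown in the proof of part $(i)$, and the lower bound follows from part $(iv)$. For larger $a$ we have $an/(a+\ln n)=(1-o(1))n$, and monotonicity gives $(1-o(1))n\le b_0(\lfloor\ln^2n\rfloor)\le b_0(a)<n$.
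\end{proof}

\section{Concluding remarks and open problems}\label{sec:end}

\paragraph{The second order term.} Let $a=\omega(\ln n)$ and $a=o(n)$. By~\eqref{eq:sum} we have $S\ge b+\frac ba\left(\ln\frac n{2a}-1\right)-\frac n{2a}$. Theorem~\ref{th:breaker} and Theorem~\ref{th:main}$(v)$ therefore give
\[
(1-o(1))\,\frac na\ln\frac na\le n-b_0(a)\le(2+o(1))\,\frac na\ln\frac na .
\]
The left side is twice the corresponding bound in~\cite{HMS}. If in addition $a=n^{o(1)}$, then part $(iv)$ shows that the left side is asymptotically exact. We do not know whether it is exact in the whole range.

\paragraph{Choosing the other endpoint.} Maker's strategy decides which component his next edge leaves, but not which component it enters. Can a careful choice of the second component replace $\ln\frac{n^2}{ak}$ in~\eqref{eq:maker} by $\ln\frac na+O(1)$ when $k=a$? This would settle the previous question.

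\end{document}
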